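# Constant quantum space versus sublogarithmic probabilistic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakaryılmaz and Say proved that unbounded-error quantum Turing machines are more powerful than probabilistic ones in space $o(\log\log N)$, and in space $o(\log N)$ for one-way machines. We extend these ranges to $o(\log N)$ and $o(N)$, respectively. We also construct a language that a one-way quantum finite automaton recognizes with *bounded* error in linear time, but that no two-way probabilistic machine recognizes in space $o(\log N)$, even with *unbounded* error and unlimited time. This answers the question whether quantum finite automata can recognize a nonstochastic language with bounded error.

## 1. Previous work and new results

We use the quantum Turing machines (QTMs) and probabilistic Turing machines (PTMs) of [YS]. As there, the input head of a quantum machine may be in superposition, and only work-tape cells count as space. The input length is $N$.

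A machine with acceptance probability $f$ recognizes $L$ with *unbounded error* if $L=\{w:f(w)>\lambda\}$ or $L=\{w:f(w)\ge\lambda\}$ for some real $\lambda$. The resulting classes for space $O(s)$ are $\mathrm{PrSPACE}(s)$ and $\mathrm{PrQSPACE}(s)$.

### Previous results

Watrous [W99, W03] proved that the two classes coincide for space-constructible $s=\Omega(\log N)$, in his models with rational or algebraic amplitudes. He left the case $s=o(\log N)$ open.

Yakaryılmaz and Say [YS, Theorem 1] gave a one-way Kondacs–Watrous automaton that recognizes, with unbounded error, the Nasu–Honda language
$$L_{NH}=\{a^xba^{y_1}b\cdots a^{y_t}b:\ x,t,y_i\ge1,\ x=y_1+\dots+y_k\text{ for some }k\le t\}.$$
Combined with lower bounds of Freivalds and Karpinski [FK], this separates QTMs from PTMs for $s=o(\log\log N)$, and their one-way versions for $s=o(\log N)$. To my knowledge, these are the best previous ranges for unbounded error.

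Separations throughout $o(\log N)$ are known against *bounded-error* PTMs, using exponential quantum time [AW, DS]. Say [Say] recently obtained subexponential-time separations for some space bounds in $\Omega(\log\log N)$. Those results use classical input heads and give no lower bound against unbounded-error PTMs. The survey [AY, §5.2] lists as open whether even a two-way automaton with a quantum head can recognize a nonstochastic language with bounded error.

### New results

Our lower bounds hold for every *classical-head machine*, meaning a probabilistic or quantum machine whose input head position is classical. Arbitrary transition amplitudes, arbitrary cutpoints and nonhalting computations are allowed.

We say that a language *needs space* $\Omega(h(N))$ if the space bound $s$ of every such recognizer satisfies $\max_{k\le N}s(k)=\Omega(h(N))$. A one-way quantum finite automaton (1QFA) is *fast* if every computation path spends at most two steps on each cell and halts at the right endmarker.

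**Theorem 1.** On two-way unbounded-error classical-head machines, $L_{NH}$ needs space $\Omega(\log N)$. Consequently,
$$\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)\qquad\text{for every }s=o(\log N).$$

**Theorem 2.** A fast 1QFA recognizes with unbounded error a language $L_{IP}$ that needs space $\Omega(N)$ on one-way unbounded-error classical-head machines. Consequently, with unbounded error, one-way QTMs are strictly more powerful than one-way PTMs for every space bound $s=o(N)$.

**Theorem 3.** A fast 1QFA recognizes, with error at most $31/70$ on every input, a language $L_{IND}$ that needs space $\Omega(\log N)$ on two-way unbounded-error classical-head machines. In particular, $L_{IND}$ is nonstochastic.

The automata have algebraic amplitudes. Each lower bound is matched by a deterministic algorithm for the same language. The range in Theorem 1 reaches the point where Watrous's simulations begin. Theorem 3 also shows that a quantum input head cannot in general be replaced by a classical head and $o(\log N)$ qubits, even with unlimited time.

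The inclusions in Theorems 1 and 2 hold because a QTM can simulate a PTM exactly, with the same head movements [YS, Appendix B]. Only strictness needs proof.

## 2. Models and cited tools

**One-way quantum automata.** The tape holds $\rhd w\lhd$, starting at cell 1. A 1QFA consists of:

- a finite state set $Q$ with an initial state, each state being designated *moving* or *staying*;
- a finite register alphabet $\Omega$, partitioned into continuing, accepting and rejecting symbols;
- an isometry $V_\sigma:\mathbb C^Q\to\mathbb C^Q\otimes\mathbb C^\Omega$ for each tape symbol $\sigma$.

A step applies $V_\sigma$ for the scanned symbol and moves the head right exactly when the new state is moving. The register is then measured and discarded. These are the one-way unidirectional automata of [YS], and the isometry requirement is their well-formedness condition [YS, Appendix A.2].

Since the register is discarded, we may assume that it is measured completely. We call its value the *output* of the step, and the sequence of outputs the *record*. The automaton cannot read its record.

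It suffices to define $V_\sigma$ isometrically on some of the basis states. Each remaining basis state can be sent to a staying state with its own fresh rejecting output.

A 1QFA can simulate a deterministic finite automaton by outputting the old state at each step. It can also choose randomly among finitely many 1QFAs at $\rhd$, by using disjoint state sets and register alphabets.

**Classical-head machines.** The *storage* consists of the finite control, work tapes and work heads. For each scanned input symbol, a step is given by Kraus operators on the storage, each labelled left, stay, right, accept or reject. This covers PTMs, the automata of [AW] and the QTMs of [W03].

Let $S(N)=\max_{k\le N}s(k)\ge1$. On inputs of length at most $N$, the storage remains in a fixed subspace of dimension
$$C=2^{O(S(N))}.$$
Compress the Kraus operators to this subspace and delete moves off the input tape. Every step is then trace-nonincreasing, and the acceptance probabilities of these inputs are unchanged.

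We use three published facts.

**Fact A** (Warren [War]; see [GJ] for the version allowing zero signs). There is an absolute constant $c_0$ such that $r$ real polynomials of degree at most $d\ge1$ in $k$ variables realize at most $(c_0dr)^k$ sign vectors in $\{-,0,+\}^r$.

**Fact B** (Forster [For]). A real matrix indexed by $x,y\in\{0,1\}^n$, whose $(x,y)$ entry is nonzero with sign $(-1)^{x\cdot y}$, has rank at least $2^{n/2}$.

**Fact C** (Solovay–Kitaev; see [DN]). Let $H$ be the Hadamard gate and $T=\mathrm{diag}(1,e^{\mathrm i\pi/4})$. Given a one-qubit unitary and $\eta>0$, one can compute in time $\mathrm{polylog}(1/\eta)$ a word in $H,T$ that approximates it within $\eta$ in operator norm, up to a global phase.

## 3. A lower bound for unbounded error

We cut the tape and describe each side by its crossing behaviour, as in [DS, Rem]. We then count sign patterns, as in [GJ], which requires no gap around the cutpoint. For real-time automata, a linear version of this shattering argument appears in [CW].

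**Lemma 4.** Suppose that for every large $n$ there are words $u_1,\dots,u_n$ and $w_y$, for $y\in\{0,1\}^n$, all of length $n^{O(1)}$, such that
$$u_iw_y\in L\iff y_i=1.$$
Then $L$ needs space $\Omega(\log N)$ on two-way unbounded-error classical-head machines.

*Proof.* Fix a recognizer with cutpoint $\lambda$. Let $N=n^{O(1)}$ bound all the lengths $|u_iw_y|$, and take $C$ as above. Identify the Hermitian operators on the storage with $\mathbb R^m$, where $m=C^2$.

Cut the tape between $\rhd u_i$ and $w_y\lhd$. The left side determines:

- the probability $p_i$ of accepting before the first crossing;
- the unnormalized storage state $v_i$ just after the first crossing;
- the linear map $A_i$ taking the state after a leftward crossing to the unnormalized state after the next rightward crossing;
- the linear functional $a_i$ giving the probability of accepting after a leftward crossing without crossing again.

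The right side similarly determines a return map $B_y$ and an acceptance functional $b_y$. Each object is a sum over finite sequences of Kraus operators. These sums converge because, on positive inputs, their partial sums increase and have bounded trace.

Grouping computations by their number of crossings gives a series of nonnegative terms:
$$f(u_iw_y)=p_i+\sum_{k\ge0}(b_y+a_iB_y)(A_iB_y)^kv_i.\tag{1}$$

For $0<t<1$, multiply the $k$th summand by $(1-t)^k$. The map $A_iB_y$ is positive and trace-nonincreasing, so its powers are bounded. The geometric series and monotone convergence give
$$f(u_iw_y)-\lambda=\lim_{t\downarrow0}\frac{P(t)}{D(t)},$$
where
$$\begin{aligned}
D(t)&=\det\bigl(I-(1-t)A_iB_y\bigr),\\
P(t)&=(p_i-\lambda)D(t)+(b_y+a_iB_y)\operatorname{adj}\bigl(I-(1-t)A_iB_y\bigr)v_i.
\end{aligned}$$
Both polynomials have degree at most $m$ in $t$, and $D(1)=1$.

The signs of their $2m+2$ coefficients determine the sign of the limit. Indeed, the limit is zero if $P=0$ or if $P$ vanishes at $0$ to higher order than $D$. Otherwise the two orders are equal, because the limit is finite, and the limit is the ratio of the lowest nonzero coefficients.

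For fixed $i$, each coefficient is a fixed polynomial of degree at most $m$ in the $m^2+m$ entries of $(B_y,b_y)$. Taking all $i$ together, we obtain $(2m+2)n$ polynomials whose signs at $(B_y,b_y)$ determine $y$. By Fact A,
$$2^n\le\bigl(c_0m(2m+2)n\bigr)^{m^2+m}.$$
Hence $m\ge n^{1/3}$ for large $n$. Since $m=2^{O(S(N))}$, we get $S(N)=\Omega(\log n)$. For every large $N$ we can take $n=N^{\Omega(1)}$, which proves the lemma. ∎

**Proof of Theorem 1.** Put $u_i=a^ib$. Given $y\in\{0,1\}^n$, list $\{i:y_i=1\}\cup\{n+1\}$ as $s_1<\dots<s_t$, and put
$$w_y=a^{s_1}b\,a^{s_2-s_1}b\cdots a^{s_t-s_{t-1}}b.$$
Then $|u_iw_y|\le3n+3$, and $u_iw_y\in L_{NH}$ exactly when $y_i=1$. Lemma 4 gives the lower bound. The automaton of [YS, Theorem 1] gives the separation. A deterministic machine with a binary counter recognizes $L_{NH}$ in space $O(\log N)$. ∎

## 4. Comparing two output streams

The next construction combines branches moving at different speeds [KW, AI] with interference governed by a write-only record [YFSA].

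For $b\in\{0,1\}$, let $g_b$ assign to each input letter a sequence of one or two unit vectors in a fixed space $\mathbb R^\Gamma$. Extend $g_b$ to words by concatenation. Define the inner product of two sequences as the product of their termwise inner products if their lengths agree, and as $0$ otherwise.

**Lemma 5.** There is a fast 1QFA that accepts each $w$ with probability
$$\tfrac12+\tfrac12\langle g_0(w),g_1(w)\rangle.$$

*Proof.* Use moving states $(b,0)$, staying states $(b,1)$, and a staying state $\mathrm{stop}$. The symbols of $\Gamma$ are continuing outputs. At $\rhd$, prepare $(|0,0\rangle+|1,0\rangle)/\sqrt2$ with a fixed output.

If $g_b(\sigma)=(\phi)$, set $V_\sigma|b,0\rangle=|b,0\rangle\otimes\phi$. If $g_b(\sigma)=(\phi,\phi')$, set
$$V_\sigma|b,0\rangle=|b,1\rangle\otimes\phi,\qquad V_\sigma|b,1\rangle=|b,0\rangle\otimes\phi'.$$
Finally, set
$$V_\lhd|b,0\rangle=|\mathrm{stop}\rangle\otimes\frac{|\mathrm{acc}\rangle+(-1)^b|\mathrm{rej}\rangle}{\sqrt2}.$$
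For each tape symbol the specified images are orthonormal.

If the two sequences have different lengths, the branches halt at different times, and each contributes $1/4$ to the acceptance probability. Otherwise, let $\Phi_b$ be the tensor product of the vectors in $g_b(w)$. The amplitudes of the accepting records are the coordinates of $(\Phi_0+\Phi_1)/2$. Its squared norm is $\frac12+\frac12\langle\Phi_0,\Phi_1\rangle$. ∎

If all the vectors are standard basis vectors, $g_0$ and $g_1$ are word morphisms. The automaton then accepts with probability $1$ when $g_0(w)=g_1(w)$, and $1/2$ otherwise.

**Proof of Theorem 2.** Take the input alphabet $\{\alpha,\beta,0,1,\bar0,\bar1\}$ and $\Gamma=\{\star,0,1\}$. Writing $\star$ for $|\star\rangle$, define:

| letter | $\alpha$ | $x\in\{0,1\}$ | $\bar y\in\{\bar0,\bar1\}$ | $\beta$ |
|---|---|---|---|---|
| $g_0$ | $\star\star$ | $\lvert x\rangle$ | $\star$ | $\star$ |
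| $g_1$ | $\star$ | $\star$ | $H\lvert y\rangle$ | $\star\star$ |

Let $L_{IP}=\{w:\langle g_0(w),g_1(w)\rangle>0\}$. By Lemma 5, a fast 1QFA recognizes it with cutpoint $1/2$.

For $x,y\in\{0,1\}^n$, consider the input $\alpha^nx\bar y\beta^n$. Both sequences begin and end with $2n$ stars. Their middle parts are $|x_1\rangle,\dots,|x_n\rangle$ and $H|y_1\rangle,\dots,H|y_n\rangle$. Their inner product is $(-1)^{x\cdot y}2^{-n/2}$, so the input lies in $L_{IP}$ exactly when $x\cdot y$ is even.

We now use the rank argument of [PS]. Take a one-way classical-head recognizer and cut after $\alpha^nx$. There are no leftward crossings, so (1) becomes
$$f(\alpha^nx\bar y\beta^n)=p_x+b_yv_x.$$
Among these finitely many inputs, every member has larger acceptance probability than every nonmember. Choose $\lambda'$ strictly between the two sets of values. The matrix $(p_x+b_yv_x-\lambda')_{x,y}$ has signs $(-1)^{x\cdot y}$ and rank at most $C^2+1$. By Fact B, $C^2+1\ge2^{n/2}$, so $S(4n)=\Omega(n)$.

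For the matching upper bound, a one-way deterministic machine copies its input and computes the sign of the inner product in linear space. ∎

## 5. The bounded-error separation

For $x,y\in\{0,1\}^n$, let $\mathrm{IND}(x,y)=y_k$, where $k$ is the first index with $x_k=1$. Put $\mathrm{IND}(0^n,y)=0$.

Our automaton will carry $k$ from one part of the tape to another. Its computation paths fall behind real time by different amounts, and $k$ is stored in the Fourier variable of this lag. We first compute IND on an ideal machine with a lag register. We then implement that machine with a 1QFA. Finally, we check the input format, so that no promise is needed.

### 5.1 An ideal machine

The ideal machine has basis states $|z,a,j\rangle$. The *data* $z=(c,u,v,b)$ and the *ancilla* $a$ lie in $\{0,1\}^4$, and $j\in\mathbb Z$ is the *lag*. Initially all are zero. A program is a sequence of the following instructions.

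- **Gate:** apply a unitary from a fixed finite set to $(z,a)$.
- **Shift:** map $|z,a,j\rangle$ to $|z,a,j+c\rangle$.
- **Look:** perform the measurement with projectors $\Pi_{v=1}$ and $\Pi_{v=0}\otimes|j\rangle\langle j|$, for $j\in\mathbb Z$.
- **Reset:** measure and clear the ancilla, using the Kraus operators $|0\rangle\langle a|$.

At the end, the machine measures all registers and accepts if $v=1$.

For a function $g$ on the data, let $\mathrm{Apply}(g)$ consist of a permutation gate extending $|z,0\rangle\mapsto|g(z),z\rangle$, followed by Reset. It measures $z$ and replaces it by $g(z)$. We need only five such gates, together with the Hadamard gate $H_c$ on $c$.

Define $\mathrm{Test}(d,K)$ as follows, with simultaneous assignments inside each Apply.

1. Repeat $K$ times: $H_c$; Shift $d$ times; $H_c$; $\mathrm{Apply}(u:=u\vee c,\ c:=0)$.
2. $\mathrm{Apply}(v:=v\vee(b\wedge\neg u),\ u:=0)$.

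Set
$$A=n^6,\qquad B=n^4,\qquad R=2n^4,\qquad d_k=n^5+k.$$
The program $\mathcal P_n(x,y)$ is the following, with all loops written out.

- **Phase I.** For $k=1,\dots,n$: $\mathrm{Apply}(b:=x_k)$, then repeat $R$ times the pair Look; $\mathrm{Test}(d_k,A)$.
- **Phase II.** $\mathrm{Apply}(v:=0)$. Then, for $k=1,\dots,n$: $\mathrm{Apply}(b:=y_k)$; $\mathrm{Test}(d_k,B)$.

Its length is polynomial in $n$, at least $n$, and independent of $x,y$.

**Lemma 6.** The program $\mathcal P_n(x,y)$ computes $\mathrm{IND}(x,y)$ with error at most $2/n$.

*Proof.* Represent a lag vector $\sum_j\psi_j|j\rangle$ by the function $\psi(\theta)=\sum_j\psi_je^{2\pi\mathrm i j\theta}$ on $[0,1)$.

After each Apply or Look, every sequence of measurement outcomes leaves an unnormalized state $|z,0\rangle\otimes\psi$, with a definite $z$ having $c=0$. Let $\rho(z,\theta)$ be the sum of $|\psi(\theta)|^2$ over the outcome sequences that leave data $z$. By Parseval's identity, $\rho$ is a probability density. Initially $z=0$ and $\theta$ is uniform. The density evolves as a classical random process:

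- On definite data, $\mathrm{Apply}(g)$ replaces $z$ by $g(z)$ and leaves $\theta$ unchanged.
- One repetition in step 1 of Test multiplies $\psi$ by $(1+e^{2\pi\mathrm i d\theta})/2$ if $c=0$ is observed, and by $(1-e^{2\pi\mathrm i d\theta})/2$ otherwise. Thus it leaves $\theta$ unchanged and observes $c=0$ with probability $\cos^2(\pi d\theta)$.
- Look does nothing if $v=1$. If $v=0$, outcome $j$ leaves the constant density $|\psi_j|^2$, and these sum to $\int|\psi|^2$. Thus Look replaces $\theta$ by a fresh uniform sample.

In this process, $\mathrm{Test}(d,K)$ *passes* with probability $\cos^{2K}(\pi d\theta)$. It sets $v$ to $1$ if it passes and $b=1$, and otherwise leaves $v$ unchanged.

Put
$$\mu_K=\int_0^1\cos^{2K}(\pi\theta)\,d\theta=4^{-K}\binom{2K}{K}.$$
We use the standard bounds $1/(2\sqrt K)\le\mu_K\le1/\sqrt K$. Replacing $\theta$ by a positive integer multiple of $\theta$ in the integrand does not change the integral.

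If $x=0^n$, then $\theta$ is uniform in Phase II. The acceptance probability is at most $n\mu_B\le1/n$.

Otherwise let $k$ be the first index with $x_k=1$. All $R$ trials for this index fail with probability
$$(1-\mu_A)^R\le e^{-n}\le1/n.$$
Condition on some trial passing. From the first such trial onward, $\theta$ never changes, and its density is $\cos^{2A}(\pi d_k\theta)/\mu_A$.

If $y_k=1$, the $k$th test of Phase II passes with probability
$$\frac{\mu_{A+B}}{\mu_A}=\prod_{r=A+1}^{A+B}\Bigl(1-\frac1{2r}\Bigr)\ge1-\frac B{2A}\ge1-\frac1n.$$

For $l\ne k$, we claim that
$$\int_0^1\cos^{2A}(\pi d_k\theta)\cos^{2B}(\pi d_l\theta)\,d\theta=\mu_A\mu_B.\tag{2}$$
The two factors have Fourier frequencies $pd_k$ and $qd_l$, with $|p|\le A$ and $|q|\le B$. If $pd_k+qd_l=0$, then $d_k$ divides $q(l-k)$. But $|q(l-k)|<n^5<d_k$, so $q=p=0$. Only the constant terms contribute, which proves (2).

Hence each test with $l\ne k$ passes with probability $\mu_B$. If $y_k=0$, the conditional acceptance probability is at most $n\mu_B\le1/n$. Adding the failure probability of Phase I proves the lemma. ∎

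### 5.2 A 1QFA that runs ideal programs

The difficult instruction is Reset. Erasing the ancilla at a fixed tape cell would put the time of arrival into the record, and so would measure the lag. We instead erase at random times, spread over an interval much longer than any possible lag.

The *interpreter* is a 1QFA with states $(z,a,\tau,p)$, initially all zero, and a staying state $\mathrm{stop}$. Here $\tau$ is a timer bit and $p$ is a pause bit. The state $(z,a,\tau,p)$ is staying exactly when $p=1$. Every output is the *silent* symbol unless specified otherwise. The *program letters* act as follows.

- There is a letter for each ideal gate, letters for $H$ and $T$ acting on $\tau$, and an identity letter $\mathsf I$. Each applies its unitary.
- $\mathsf S$ flips $p$ if $c=1$.
- $\mathsf L$ leaves the state unchanged, and outputs $\bullet$ if $v=0$.
- $\mathsf E$ does nothing if $\tau=0$. If $\tau=1$, it outputs the symbol $[a]$ and sets $a$ and $\tau$ to zero.

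The marker $\rhd$ acts as $\mathsf I$. On $\lhd$, the interpreter enters $\mathrm{stop}$ and outputs a halting symbol naming its previous state. This symbol is accepting exactly when $v=1$.

All these maps are isometries. The gate letters are unitary, and the other maps send distinct basis states to distinct state–output pairs. A path pauses only on $\mathsf S$, and at most once per cell. The interpreter is therefore fast on every input.

Given an ideal program with $m\ge2$ instructions, compute a word $W$ in the timer gates whose action satisfies
$$W|0\rangle=\gamma|0\rangle+\delta|1\rangle,\qquad \frac1{4m^3}\le\varepsilon:=|\delta|^2\le\frac1{m^3}.$$
To obtain $W$, apply Fact C to the rotation with sine $\frac34m^{-3/2}$, with accuracy $\frac14m^{-3/2}$. Put $\ell=|W|+1$ and $M=4m^4$. Translate each instruction into a block:

| instruction | block |
|---|---|
| Gate | its letter |
| Shift | $\mathsf S^{\ell}$ |
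| Look | $\mathsf L\,\mathsf I^{\ell m}$ |
| Reset | $(W\mathsf E)^M\,\mathsf I^{\ell m}$ |

The concatenation $X$ of these blocks is computable in time polynomial in $m$.

**Lemma 7.** On any input in $\mathsf I^*X\mathsf I^*$, the interpreter's acceptance probability differs from that of the ideal program by at most $2/m$.

*Proof.* At block boundaries, every path has $\tau=p=0$ and has paused $\ell j$ times for some $0\le j\le m$. Identify its state there with $|z,a,j\rangle$. Under this identification, Gate and Shift blocks act exactly as the ideal instructions, with silent outputs.

Outside Shift blocks, a path with lag $j$ reads cell $r$ at time $r+\ell j$. If a Look or Reset block occupies cells $r_1,\dots,r_2$, call the *time* interval $[r_1,r_2]$ its *window*. Because the block ends with $\mathsf I^{\ell m}$, every nonsilent output produced in it falls within its window, whatever the lag. The windows are disjoint and precede the halting time.

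A record therefore determines the nonsilent outputs of each block and their times. Its halting symbol and halting time determine the final $(z,a,j)$. Fixing the contents of a window gives a linear operator for that block. The amplitude of a record is the corresponding matrix entry of the product of the block operators. We now compute these operators.

*Look.* Suppose $\mathsf L$ is in cell $r$. A silent window gives $\Pi_{v=1}$. The output $\bullet$ at time $r+\ell j$ gives $\Pi_{v=0}\otimes|j\rangle\langle j|$. These are exactly the ideal projectors.

*Reset.* Suppose the block starts in cell $r+1$, and call time $r+\ell s$ *slot* $s$. A path with lag $j$ reads the letters $\mathsf E$ in slots $j+1,\dots,j+M$. For every possible lag, these include all the slots $m+1,\dots,M$.

Call the contents of this window *good* if the nonsilent outputs occupy a nonempty set of slots $J\subseteq\{m+1,\dots,M\}$. The timer is zero before each copy of $W$. Each copy of $W\mathsf E$ therefore gives a nonsilent output with amplitude $\delta$, and is silent with amplitude $\gamma$.

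Starting from $|z,a,j\rangle$, such a set $J$ thus occurs with amplitude
$$\kappa_J=\delta^{|J|}\gamma^{M-|J|},$$
which is independent of $z$, $a$ and $j$. The first nonsilent output is $[a]$, all later ones are $[0]$, and the block ends in $|z,0,j\rangle$. So the operator for good contents with slot set $J$ and first symbol $[a]$ is
$$\kappa_J\;I_{\rm data}\otimes|0\rangle\langle a|\otimes I_{\rm lag}.$$
This is a scalar multiple of the ideal Kraus operator. Moreover,
$$q:=\sum_J|\kappa_J|^2=(1-\varepsilon)^m-(1-\varepsilon)^M\ge1-m^{-2}-e^{-m}\ge1-2m^{-2}.$$

Let $h\le m$ be the number of Resets. Call a record good if all its Reset windows are good. A good record of nonzero amplitude is specified by an ideal outcome sequence and sets $J_1,\dots,J_h$. Its amplitude is the ideal amplitude times $\kappa_{J_1}\cdots\kappa_{J_h}$. Summing squared amplitudes gives
$$\Pr[\text{good}]=q^h,\qquad \Pr[\text{good and accepting}]=q^hf_{\rm ideal}.$$
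The two acceptance probabilities therefore differ by at most $1-q^h\le2/m$. ∎

Let $X_n(x,y)$ be the translation of $\mathcal P_n(x,y)$. By Lemmas 6 and 7, for $n\ge40$ the interpreter on $X_n(x,y)$ computes $\mathrm{IND}(x,y)$ with error at most $4/n\le1/10$.

Write $\mathsf 0$ and $\mathsf 1$ for the gate letters in $\mathrm{Apply}(b:=0)$ and $\mathrm{Apply}(b:=1)$. Then $X_n(x,y)$ is obtained from $X_n(0^n,0^n)$ by overwriting its $2n$ letters $\mathsf 0$ with $x_1,\dots,x_n,y_1,\dots,y_n$, in that order.

### 5.3 Checking the format

We include in the input a computation that generates the program. The check uses the standard encoding of computations in Post's correspondence problem. Quantum automata were also used to check computation histories in [AI].

Fix a deterministic single-tape Turing machine $G$ that, given $n$ in unary, halts in polynomial time with $X_n(0^n,0^n)$ on its tape and its head on the first cell. We may assume that $G$ never uses the letter $\mathsf 1$.

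A *row* is a configuration of $G$, with the state written before the scanned symbol, padded with blanks and terminated by a new symbol $\#$. The *successor* of a row is the next configuration written at the same length, if it fits. Let $\star$ be another new symbol. States, blanks, $\#$ and $\star$ are not program letters.

The input alphabet consists of $\alpha$, $\beta$, all pairs $\binom\sigma{\sigma'}$ whose entries are row symbols or $\star$, and the additional pair $\binom{\mathsf 1}\star$. Let $\widehat w$ be $w$ with every $\binom{\mathsf 1}\star$ replaced by $\binom{\mathsf 0}\star$. Call $w$ *valid* if it satisfies both of the following conditions.

**(R)** For some $p,q\ge0$ and $t\ge1$,
$$\widehat w=\alpha^p\binom{U_0}{V_0}\binom{U_1}{V_1}\cdots\binom{U_t}{V_t}\beta^q,\qquad |U_i|=|V_i|,$$
where:

- $U_0,V_t\in\star^+$, and all other $U_i,V_i$ are rows;
- $V_0$ is an initial row for some $n\ge40$;
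- $V_i$ is the successor of $U_i$ for $0<i<t$;
- $U_t$ is a halting row.

**(E)** $g_0(\widehat w)=g_1(\widehat w)$. Here the morphism $g_0$ takes the top entry of a pair, $g_1$ takes the bottom entry, and
$$g_0(\alpha)=g_1(\beta)=\star,\qquad g_1(\alpha)=g_0(\beta)=\star\star.$$

Condition (R) is regular, because $\#$ marks the ends of the two-track blocks and the successor relation is checked locally. Given (R), condition (E) reads
$$\star^{p+|U_0|}\,U_1\cdots U_t\,\star^{2q}=\star^{2p}\,V_0\cdots V_{t-1}\,\star^{|V_t|+q}.$$
Rows contain no $\star$ and end with their only $\#$. So this equation holds exactly when $p=|U_0|$, $q=|V_t|$, and $U_{i+1}=V_i$ for all $i<t$.

In a valid word, therefore, $U_1,\dots,U_t$ is the computation of $G$ on $n$. The top track of the last two-track block of $w$ consists of a halting state, a word $X_n(x,y)$, blanks and $\#$. This determines $x$ and $y$. Define
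$$L_{IND}=\{w:\ w\text{ is valid and }\mathrm{IND}(x,y)=1\}.$$

**Proof of Theorem 3.** At $\rhd$, the automaton randomly chooses one of four fast 1QFAs.

- With probability $1/7$, it checks (R) deterministically.
- With probability $2/7$, it tests (E) using Lemma 5.
- With probability $1/7$, it runs the interpreter. It reads $\binom\sigma\star$ as $\sigma$ when $\sigma$ is a program letter, and reads every other input letter as $\mathsf I$.
- With probability $3/7$, it moves to $\lhd$ and rejects.

On a valid word, the interpreter sees a word in $\mathsf I^*X_n(x,y)\mathsf I^*$. The acceptance probabilities are therefore bounded as follows.

| input | acceptance probability |
|---|---|
| valid, $\mathrm{IND}=1$ | at least $\frac37+\frac17\cdot\frac9{10}=\frac{39}{70}$ |
| valid, $\mathrm{IND}=0$ | at most $\frac37+\frac17\cdot\frac1{10}=\frac{31}{70}$ |
| (R) fails | at most $\frac27+\frac17=\frac37$ |
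| (E) fails | at most $\frac17+\frac27\cdot\frac12+\frac17=\frac37$ |

Thus a fast 1QFA recognizes $L_{IND}$ with error at most $31/70$.

For the lower bound, fix for each $n\ge40$ a valid word of length $n^{O(1)}$. Such a word exists because $G$ runs in polynomial time. Changing the $2n$ letters that encode $x$ and $y$ preserves validity.

Cut this word inside its last two-track block, between the translations of Phases I and II. Let $u_k$ be the prefix in which $x$ is the $k$th unit vector, and let $w_y$ be the suffix encoding $y$. Then $u_kw_y\in L_{IND}$ exactly when $y_k=1$, so Lemma 4 gives the bound $\Omega(\log N)$. Probabilistic finite automata with arbitrary real probabilities are constant-space classical-head machines, so $L_{IND}$ is nonstochastic.

Finally, a deterministic machine can check (R) and (E), and evaluate IND, with a constant number of counters. Hence $L_{IND}$ is in deterministic logarithmic space, and the lower bound is tight. ∎

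With a two-way head, the automaton can return to $\rhd$, repeat its run a constant number of times, and take the majority. It then recognizes $L_{IND}$ with any fixed positive error bound, still in constant space and worst-case linear time.
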